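\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}
\title[Lipschitz continuity of halo functions]{Local Lipschitz continuity of halo functions of geometric maximal operators, and its optimality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cB$ be a collection of bounded open sets in $\R^n$, with geometric maximal operator $M_\cB$ and halo function
\[
\phi_\cB(u)\coloneqq\sup_{0<|E|<\infty}\frac1{|E|}|\{M_\cB\chi_E>1/u\}|,\qquad u>1.
\]
We prove that $\phi_\cB$ is locally Lipschitz on $(1,\infty)$ whenever it is finite. No convexity, invariance, or Solyanik estimate is needed. For the Hardy--Littlewood and strong maximal operators with $n\ge2$, only H\"older continuity was known. We determine exactly which finite functions are halo functions of density bases, and we do the same for homothecy invariant density bases on compact intervals, up to a constant factor. Finally, for every $n\ge2$ there is a homothecy invariant density basis of convex sets which satisfies a Solyanik estimate and whose halo function is not everywhere differentiable on $(1,\infty)$.
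\end{abstract}
\maketitle

\section{Introduction}

The differentiation properties of a family of sets are governed by its maximal operator, and much of this information is already visible on characteristic functions; see \cite{Gu}. This paper concerns the way in which the best constants in the resulting inequalities depend on the level.

By a \emph{basis} we mean a nonempty collection $\cB$ of nonempty bounded open subsets of $\R^n$. It is a \emph{density basis} if it differentiates the integral of every bounded function almost everywhere. We put
\[
M_\cB f(x)\coloneqq\sup_{x\in R\in\cB}\frac1{|R|}\int_R|f|,
\]
an empty supremum being $0$. For $\alpha\in(0,1)$ the \emph{halo set} of $E$ and the \emph{sharp Tauberian constant} of $\cB$ are
\[
\mathcal H_{\cB,\alpha}(E)\coloneqq\{M_\cB\chi_E>\alpha\},\qquad
C_\cB(\alpha)\coloneqq\sup_{0<|E|<\infty}\frac{|\mathcal H_{\cB,\alpha}(E)|}{|E|}.
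\]
The \emph{halo function} is $\phi_\cB(u)\coloneqq C_\cB(1/u)$ for $u>1$, and $\phi_\cB(u)\coloneqq u$ on $[0,1]$. By a theorem of Busemann and Feller \cite{bf}, it is finite for every homothecy invariant density basis. We write $C_{\mathrm{HL},b}$, $C_{\mathrm{HL},c}$, and $C_{\mathrm S}$ for the constants of the bases of balls, axis-parallel cubes, and axis-parallel rectangles.

Beznosova and Hagelstein \cite{bh} showed that the halo function of a homothecy invariant density basis is continuous on $(1,\infty)$, although it may jump at $1$. Quantitative results have so far been derived from \emph{Solyanik estimates}
\begin{equation}\label{e.sol}
C_\cB(\alpha)-1\lesssim_\cB(1-\alpha)^p,\qquad\alpha\to1^-,
\end{equation}
whose study began in \cite{sol}. The first assertion below is the main theorem of Hagelstein and Parissis in \cite{hp15}. The sharp exponent for balls was found recently by Mukherjee \cite{mu}.

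\begin{thm}[\cite{hp13,hp15,mu,sol}]\label{t.known}
If a homothecy invariant density basis $\cB$ of convex sets satisfies \eqref{e.sol} with $0<p<1$, then $C_\cB\in C^p(0,1)$. The best exponent in \eqref{e.sol} is $1/n$ for $C_{\mathrm{HL},c}$ and $C_{\mathrm S}$, and $2/(n+1)$ for $C_{\mathrm{HL},b}$.
\end{thm}

Since these exponents are sharp, better Solyanik estimates cannot improve the regularity of the classical constants. The closing remark of \cite{hp15} raises the possibility that they are nevertheless smoother.

Our aim is to find the optimal regularity. We show in Theorem~\ref{t.lip} that for \emph{every} basis the function $g=1/C_\cB$ satisfies
\begin{equation}\label{e.main}
\frac\beta\alpha\,g(\alpha)\le g(\beta)\le g(\alpha)+\frac{\beta-\alpha}{1-\alpha}\,\big(1-g(\alpha)\big),\qquad0<\alpha<\beta<1.
\end{equation}
Thus the H\"older exponent in Theorem~\ref{t.known} can be raised to $1$, and all the hypotheses can be replaced by the finiteness of $C_\cB$. The proof is short and rests on replacing sets by functions with values in $[0,1]$. This relaxation and the left inequality in \eqref{e.main} appear, for homothecy invariant bases, in the work of Sun \cite[Lemma~2.2]{sun}. It is the right inequality that gives regularity.

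Most of the paper is devoted to optimality, in three successively smaller classes. Every function $g\colon(0,1)\to(0,1)$ satisfying \eqref{e.main} comes from a density basis (Theorem~\ref{t.all}). On a compact interval, every positive Lipschitz function satisfying the left inequality comes, up to a constant factor, from a homothecy invariant density basis (Theorem~\ref{t.hom}). Even under all the hypotheses of Theorem~\ref{t.known}, the function $C_\cB$ may fail to be differentiable (Theorem~\ref{t.convex}). The key to this last result is an exact identity
\[
C_{\cB_1\cup\cB_2}(\alpha)=\max\big(C_{\cB_1}(\alpha),C_{\cB_2}(\alpha)\big),
\]
valid on an interval of levels for two suitable bases of thin convex sets.

\section*{Notation}
We write $A\lesssim B$ for $A\le CB$, and $A\sim B$ if $A\lesssim B\lesssim A$. The constants $C,c>0$ may vary from line to line and may depend on $n$; other dependences are indicated. The class $C^p(I)$ consists of the functions that are H\"older continuous with exponent $p$ on compact subsets of $I$. Balls are open, $sB$ is the concentric dilate of $B$, and $\omega_n=|B(0,1)|$. For a positive measure $\nu$ of total mass $\|\nu\|$ we put $M\nu(x)\coloneqq\sup_{B\ni x}\nu(B)/|B|$, so that $|\{M\nu>s\}|\le3^n\|\nu\|/s$. Given $E$ and $\alpha$, a set $R\in\cB$ is \emph{admissible} if $|E\cap R|>\alpha|R|$. The halo set is the union of the admissible sets.

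\section{Local Lipschitz continuity of halo functions of arbitrary bases}

We set $g_\cB\coloneqq1/C_\cB$, with $1/\infty=0$.

\begin{lem}\label{l.relax}
The number $g_\cB(\alpha)$ is the infimum of $|U|^{-1}\int_Uf$ over all finite unions $U=R_1\cup\dots\cup R_m$ of elements of $\cB$ and all measurable $f\colon U\to[0,1]$ whose average on each $R_j$ exceeds $\alpha$.
\end{lem}

\begin{proof}
If $|\mathcal H_{\cB,\alpha}(E)|>\lambda|E|$, then by inner regularity some finite union $U$ of admissible sets has $|U|>\lambda|E|$. Taking $f=\chi_{E\cap U}$ shows that the infimum is at most $g_\cB(\alpha)$.

Conversely, let $U$ and $f$ be given. In each atom $A$ of the finite partition of $U$ generated by the $R_j$, choose a subset of measure $\int_Af$. The union $E$ of these subsets has measure $\int_Uf$, and every $R_j$ is admissible for $E$.
\end{proof}

\begin{thm}\label{t.lip}
For every basis $\cB$, the function $g=g_\cB$ satisfies \eqref{e.main} and $0\le g(\alpha)\le\alpha$. In particular, if $C_\cB(\alpha)<\infty$ and $\alpha<\beta<1$, then
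\[
0\le C_\cB(\alpha)-C_\cB(\beta)\le\frac{C_\cB(\beta)\,(C_\cB(\alpha)-1)}{1-\alpha}\,(\beta-\alpha).
\]
\end{thm}

\begin{proof}
We apply Lemma~\ref{l.relax}. Constant functions give $g(\alpha)\le\alpha$. If $f$ is a competitor at level $\beta$, then $\frac\alpha\beta f$ is a competitor at level $\alpha$ for the same sets. If $f$ is a competitor at level $\alpha$, then
\[
f+\frac{\beta-\alpha}{1-\alpha}(1-f)
\]
is a competitor at level $\beta$ for the same sets. Averaging over $U$ and taking infima gives the two inequalities in \eqref{e.main}. The last assertion follows on multiplying by $C_\cB(\alpha)C_\cB(\beta)$.
\end{proof}

\begin{cor}
If $\cB$ is a homothecy invariant density basis, or any basis with finite halo function, then $C_\cB$ is locally Lipschitz on $(0,1)$ and $\phi_\cB$ is locally Lipschitz on $(1,\infty)$. This applies to $C_{\mathrm{HL},b}$, $C_{\mathrm{HL},c}$, and $C_{\mathrm S}$ in every dimension.
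\end{cor}

Solyanik estimates therefore matter only at the endpoint, and there too convexity and invariance are superfluous.

\begin{cor}
If a basis $\cB$ has finite halo function and satisfies \eqref{e.sol} with $0<p\le1$, then $\phi_\cB\in C^p([0,\infty))$.
\end{cor}

\begin{proof}
Put $\omega(\delta)=1-g_\cB(1-\delta)$, so that $\omega(\delta)\lesssim_\cB\delta^p$. By \eqref{e.main}, $\omega(\delta)/\delta$ is nonincreasing, and
\[
0\le g_\cB(\beta)-g_\cB(\alpha)\le(\beta-\alpha)\frac{\omega(1-\alpha)}{1-\alpha}\le\omega(\beta-\alpha).
\]
Hence $g_\cB$, extended by $g_\cB(1)=1$, is positive and $p$-H\"older on $(0,1]$.
\end{proof}

\section{Halo functions of density bases}

The inequalities \eqref{e.main} are the only constraints on a halo function. We prove this with the classical configuration of sets having a common core and disjoint petals.

\begin{thm}\label{t.all}
Let $n\ge1$. A function $g\colon(0,1)\to(0,1)$ equals $1/C_\cB$ for some density basis $\cB$ in $\R^n$ if and only if it satisfies \eqref{e.main}.
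\end{thm}

\begin{proof}
Necessity is Theorem~\ref{t.lip}. Assume \eqref{e.main}. Then $g$ is continuous, and letting $\beta\to1$ gives $g(\alpha)\le\alpha$. Index the unit lattice cubes $Q_a$ by the rationals $a\in(0,1)$. Fix $a$, and put $\gamma=g(a)$ and $p=\gamma(1-a)/a\le1-\gamma$.

Up to a null set, cut $Q_a$ into open slabs $K,P_1,\dots,P_m$ with $|K|=\gamma$, with $|P_j|=p$ for $j<m$, and with $0<|P_m|\le p$. Let $R_j=K_j\cup P_j$, where $K_j\subseteq K$ is an open slab with $|K_j|=a|R_j|$. Thus $K_j=K$ whenever $|P_j|=p$, and in particular $K_1=K$. The basis $\cB$ consists, for all $a$, of the $R_j$ and of the open dyadic cubes contained in one of $P_1,\dots,P_m,K_m,K\setminus\overline{K_m}$. It is a density basis by the dyadic differentiation theorem.

The set $E=K$ shows that $g_\cB(\alpha)\le g(a)$ for $\alpha<a$. Hence $g_\cB\le g$.

For the reverse inequality fix $E$, $\alpha$, and $a$. Let $U$ be the union of the admissible $R_j$ in $Q_a$. Suppose that $U\ne\emptyset$, and let $K^*$ be the largest of the corresponding $K_j$. Either $K^*=K$ or $U=R_m$, and in both cases $|K^*|\ge\gamma|U|$. If $\alpha\le a$, then \eqref{e.main} gives
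\[
|E\cap U|\ge\frac\alpha a|K^*|\ge\frac\alpha a\gamma|U|\ge g(\alpha)|U|.
\]
If $\alpha>a$, we sum over the admissible $R_j$ and use \eqref{e.main} to get
\[
|U\setminus E|\le(1-\alpha)\sum|R_j|=\frac{1-\alpha}{1-a}\big(|U|-|K^*|\big)\le(1-g(\alpha))|U|.
\]
The rest of the halo set in $Q_a$ is a disjoint union of admissible dyadic cubes, in each of which $E$ has density greater than $\alpha\ge g(\alpha)$. Summing over $a$ gives $|E|\ge g(\alpha)|\mathcal H_{\cB,\alpha}(E)|$.
\end{proof}

\section{Halo functions of homothecy invariant density bases}

In a homothecy invariant basis, different copies of a configuration can share parts of $E$. We limit this by placing the configurations in random sets. In this section Lebesgue measure is normalized so that the unit ball $B$ has measure $1$. For $0<\rho<1$ let $\mathcal T_\rho$ be the set of maps $h(x)=rx+z$ with $\rho\le r\le1$ and $|z|\le1$, and put $\|h-h'\|=\sup_B|h-h'|$.

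\begin{lem}\label{l.random}
Let $\lambda,\rho\in(0,1)$, let $D_0,\dots,D_N\subset B$ be balls, and let $\epsilon_1,\epsilon_2,\ldots$ be positive. There are open sets $W_i\subset B$ with $|W_i|\le2\lambda$ and $|W_i\cap D_j|\ge\lambda|D_j|/2$ such that, for $h,h'\in\mathcal T_\rho$,
\[
|hW_i\cap h'W_{i'}|\le3\lambda^2\quad\text{unless $i=i'$ and $\|h-h'\|<\epsilon_i$}.
\]
\end{lem}

\begin{proof}
Suppose the $W_{i'}$ with $i'<i$ have been chosen. Keep each open cube of a grid of side $\ell$ independently with probability $\lambda$, and let $W_i$ be the part of $B$ covered by the kept cubes. For $i'<i$ the expectation of $|hW_i\cap h'W_{i'}|$ is at most $2\lambda^2$. For small $\ell$ the same holds when $i'=i$ and $\|h-h'\|\ge\epsilon_i$, since the points $x\in hB$ for which $h^{-1}x$ and $h'^{-1}x$ lie in the same cube form a set of diameter $O(\ell/\epsilon_i)$.

Each measure in the statement depends on $O(\ell^{-n})$ independent choices, and changes by $O(\ell^n)$ when one choice is altered. By the bounded differences inequality \cite{mcd}, it deviates from its mean by $s$ or more with probability at most $2\exp(-cs^2\ell^{-n})$. The measures of the intersections are $O(1/\ell)$-Lipschitz in $(h,h')$. A union bound over an $\ell^2$-net of the relevant pairs completes the induction when $\ell$ is small.
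\end{proof}

\begin{thm}\label{t.hom}
Let $n\ge1$, let $I\subset(0,1)$ be a nondegenerate compact interval, and let $\psi\colon I\to(0,\infty)$. The following are equivalent.
\begin{enumerate}
\item[(i)] There are a homothecy invariant density basis $\cB$ in $\R^n$ and a constant $\theta>0$ with $1/C_\cB=\theta\psi$ on $I$.
\item[(ii)] The function $\psi$ is Lipschitz and $\psi(\alpha)/\alpha$ is nondecreasing.
\end{enumerate}
\end{thm}

\begin{proof}
By Theorem~\ref{t.lip}, (i) implies (ii). Assume (ii), and allow constants to depend on $\psi$ and $I$. Fix an integer $N\ge2$ such that $\psi(\alpha)\le\psi(a)(1+N(\alpha-a)/a)$ for $a<\alpha$ in $I$. We choose $\rho$, $\eta$, $\theta$, and a sequence $\epsilon_i\downarrow0$, in this order, each sufficiently small. Constants in $O(\epsilon_i)$ may also depend on $\rho,\eta,\theta$.

Put $g=\theta\psi$, let $(\alpha_i)$ be dense in $I$, and put $\gamma_i=(1+\sqrt{\epsilon_i})g(\alpha_i)$. Apply Lemma~\ref{l.random} with $\lambda=\theta^{2/3}$ and with balls $D_0,\dots,D_N\subset\eta B$ having disjoint closures. As $\theta$ is small, there are open sets $K^i\subset W_i\cap D_0$ and $P^i_j\subset W_i\cap D_j$, $1\le j\le N$, with
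\[
|K^i|=\gamma_i,\qquad|A^i_j|=\gamma_i/\alpha_i,\qquad\text{where }A_j^i\coloneqq K^i\cup P^i_j.
\]
Cut $B$ into slabs $T_1,\dots,T_N$ of equal measure. Following a device from \cite{bh}, we attach a tiny remote piece to each set: $\cB$ consists of all
\[
h\big(A^i_j\cup B(x,\epsilon_i)\big),\qquad x\in T_j,\quad h\text{ a homothecy}.
\]
We call the ratio $r$ of $h$ the \emph{scale} of this set, $hA^i_j$ its \emph{body}, and $h(\eta B)$ its \emph{central ball}. Every $R\in\cB$ has $|R|\gtrsim\theta(\diam R)^n$, so $\cB$ is a density basis. Testing with $E=K^i$ along a subsequence with $\alpha_i\to a>\alpha$ gives $g_\cB(\alpha)\le g(a)$. By continuity $g_\cB\le g$ on $I$.

Now fix $\alpha\in I$ and write $g=g(\alpha)$. An admissible set satisfies
\begin{equation}\label{e.body}
|E\cap hA^i_j|\ge r^n(\alpha\gamma_i/\alpha_i-\epsilon_i).
\end{equation}
We prove by induction on $\#\cF$ that $|E|\ge g|\bigcup\cF|$ whenever $\cF\subset\cB$ is finite and its members satisfy \eqref{e.body}. This gives $g_\cB\ge g$. Normalize so that a member $R_0$ of largest scale has $h=\mathrm{id}$. Let $\cF_s$ consist of the members whose central balls meet $sB$. It suffices to find $s>0$ with
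\begin{equation}\label{e.step}
|E\cap sB|\ge g\,\big|\textstyle\bigcup\cF_s\big|,
\end{equation}
since the induction hypothesis applies to $E\setminus sB$ and $\cF\setminus\cF_s$. If $|E\cap B|\ge3^ng$ we take $s=1$, so assume that $|E\cap B|<3^ng$.

Call a member \emph{large} if its scale is at least $\rho$. Its body then contains a part of $E$ of measure $\gtrsim\rho^ng$. Thus, for a suitable integer $L\sim\rho^{-n}$, there are at most $L$ disjoint central balls of large members in $B$. Consequently, for some $s\in\{3\eta,6\eta,\dots,3(L+1)\eta\}$, no such ball meets $\partial(sB)$. By the choice of $\eta$ we have $s\le\rho^{n+1}$. The large members of $\cF_s$ have their bodies in $sB$, the other members of $\cF_s$ lie in $3\rho B$, and all lie in $(1+3\rho^{n+1})B$.

Link two large members of $\cF_s$ if they have the same $i$ and $\|h-h'\|<\epsilon_i$. Unlinked bodies intersect in measure at most $3\theta^{4/3}$. As $\theta$ is small, there cannot be $L+1$ pairwise unlinked members. The resulting graph therefore has at most $L$ components, and $\|h-h'\|\le2L\epsilon_i$ within each.

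Consider a component with largest scale $r$ in which $m$ different indices $j$ occur, and select one member for each of them. The selected sets $hP^i_j$ are disjoint from one another and from all the selected $hK^i$. Let $k\le r^n\gamma_i$ be the largest of the corresponding numbers $|E\cap hK^i|$. By \eqref{e.body}, the part of $E$ in the selected bodies has measure at least
\[
k+m\big(r^n\alpha\gamma_i/\alpha_i-k\big)_+-O(\epsilon_i)\ge r^nw_m-O(\epsilon_i),
\]
where $w_m\coloneqq\frac{\gamma_i}{\alpha_i}\big(\min(\alpha,\alpha_i)+m(\alpha-\alpha_i)_+\big)$. This is affine in $m$, with $w_0\ge cg$. Also $w_N\ge(1+\sqrt{\epsilon_i})g$, by (ii) and the choice of $N$. The measure is therefore at least
\begin{equation}\label{e.component}
g\,r^n\Big[\frac mN\Big(1+\frac{\sqrt{\epsilon_i}}2\Big)+c\Big(1-\frac mN\Big)\Big].
\end{equation}
On the other hand, outside $sB$ the whole component covers a set of measure at most $r^nm/N+O(\epsilon_i)$.

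If we add \eqref{e.component} over the components, overlaps cost at most $3(LN)^2\theta^{4/3}\le\rho^{n+1}g$, and nothing if there is only one component. There are three cases.

If the component of $R_0$ has $m<N$, its surplus $cg/N$ pays for the overlaps and for the ball $3\rho B$. If it has $m=N$ and there is another component, then
\[
|E\cap sB|\ge g(1+\rho^n/N-\rho^{n+1})\ge g(1+3\rho^{n+1})^n.
\]
If it has $m=N$ and is the only component, then $\bigcup\cF_s\subset(1+O(\epsilon_i))B$, while $|E\cap sB|\ge g(1+\sqrt{\epsilon_i}/2)$. In each case \eqref{e.step} holds.
\end{proof}

\section{Bases of convex sets}

We now let $n\ge2$ and construct a convex example. It consists of thin needles of three types. Those of type $0$ point in all directions. They allow us to reduce to sets $E$ that are essentially one tiny cluster, with a nearly round halo. Needles of types $1$ and $2$ are slightly longer, and can protrude from this halo only if the cluster is flat in an appropriate direction. No cluster will be flat in both directions.

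Throughout, $\kappa>0$ is sufficiently small, and
\[
\epsilon=\kappa^{5n},\qquad v\in[0.54,0.72],\qquad t\in[1,2].
\]
Constants depend only on $n$ unless indicated. A term $o(1)$ is bounded by a function of $\kappa$ and $n$ alone which tends to $0$ with $\kappa$.

Write $x=(x_1,x')$ and $x'=(x_2,y)$, with $y\in\R^{n-2}$. Put
\[
(q_0,q_1,q_2)=(1,\,0.55,\,0.75),\qquad(\lambda_0,\lambda_1,\lambda_2)=(1,\,1+\kappa,\,1+\kappa^{2n}),
\]
and $D_i=\{x':(x_2/q_i)^2+|y|^2<1\}$. Since $1/n<q_1/q_i\le1$, there is $\beta_i\in[0,1)$ with $\int_0^1(1-\beta_is)^{n-1}ds=q_1/q_i$. The convex sets
\[
K_i\coloneqq\big\{x:\ 0<x_1<\lambda_i,\ \ x'\in\epsilon\lambda_i^{-1/(n-1)}(1-\beta_ix_1/\lambda_i)D_i\big\}
\]
all have measure $V=q_1\omega_{n-1}\epsilon^{n-1}$. Since $\beta_1=0$, the set $K_1$ is a cylinder.

Let $0\le a$ and $a+\frac12\le b\le\lambda_i$. A \emph{model} of type $0$ or $2$ is a set $K_i\cap\{a<x_1<b\}$. A model of type $1$ is the part of the infinite cylinder extending $K_1$ in which
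\[
a+\xi x_2<x_1<b+\xi'x_2,\qquad\text{where }|\xi|,|\xi'|\le t.
\]
Its measure does not depend on the slopes $\xi,\xi'$.

Fix a set $\mathcal O$ of $\sim(\kappa^2/\epsilon)^{n-1}$ rotations within distance $\kappa$ of the identity, such that the directions $Oe_1$, $O\in\mathcal O$, are $\epsilon/\kappa$-separated. Let $J$ be the quarter turn in the $(x_1,x_2)$-plane. A \emph{needle} of type $i$ and scale $\rho>0$ is a set $z+\rho OK$, where $z\in\R^n$ and $K$ is a model of type $i$. Here $O$ is any rotation if $i=0$, while $O\in\mathcal O$ if $i=1$ and $O\in J\mathcal O$ if $i=2$.

Let $\cB_1^t$ consist of the needles of types $0$ and $1$, let $\cB_2$ consist of those of types $0$ and $2$, and let $\cB^t=\cB_1^t\cup\cB_2$. These are homothecy invariant bases of convex sets of bounded eccentricity, and so they are density bases. Below, $\cB$ is any one of them.

For a needle $R$ put $r=r(R)\coloneqq(|R|/V)^{1/n}$. If $b-a=\ell\lambda_i$, comparison with the narrow end of $K_i$ gives
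\[
\Big(\frac r\rho\Big)^n\ge\frac{q_i}{q_1}\,\ell\int_0^1(1-\beta_i+\ell\beta_is)^{n-1}ds\ge\ell^n,
\]
and the last inequality is strict for $\ell<1$. Hence
\begin{equation}\label{e.diam}
\rho/3\le r\le\rho,\qquad\diam R\le(\lambda_i+C\epsilon)r\le(1+2\kappa)r.
\end{equation}
The strictness also shows that if $\diam R\ge1-o(1)$ and $r\le1+o(1)$, then $\diam R$, $r$, $\rho$, and $b-a$ all equal $1+o(1)$. We then say that $R$ is \emph{full}. Every needle lies within $\epsilon\rho$ of its axis.

We work at the level $\alpha=v\omega_n\epsilon^n/V$, which is linear in $v$, and write
\[
H(E)=\mathcal H_{\cB,\alpha}(E),\qquad d\mu=d\mu_E\coloneqq(v\epsilon^n)^{-1}\chi_E\,dx.
\]
A needle $R$ is admissible exactly when $\mu(R)>\omega_nr(R)^n$. Moreover
\[
\Gamma(v)\coloneqq v\epsilon^nC_\cB(\alpha)=\sup_E\frac{|H(E)|}{\|\mu_E\|}.
\]
For the three bases this function is denoted by $\Gamma_1^t$, $\Gamma_2$, and $\Gamma^t$.

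\begin{lem}\label{l.lower}
We have $\Gamma(v)\ge1-C\epsilon$. Furthermore,
\[
\Gamma_1^t(0.54)\ge1+c\kappa^{2n-1}\qquad\text{and}\qquad\Gamma_2(v)\ge1+c\kappa^{4n-2}.
\]
\end{lem}

\begin{proof}
Let $i\in\{0,2\}$, or let $i=1$ and $v=0.54$. Then $s=(v/q_i)^{1/n}\le1-c$. The ellipsoid $E=\{x_1^2+(x_2/q_i)^2+|y|^2<s^2\epsilon^2\}$ has $\|\mu_E\|=\omega_n$. It lies in $O((1-\epsilon)K_j-\epsilon e_1)$ if $j=0$ and $O$ is arbitrary, and also if $j=i$ and $O\in\mathcal O$. When $i=2$ we rotate all these sets by $J$. They are then admissible needles, and those of type $0$ cover $B(0,1-2\epsilon)$. For $i\ne0$, the parts outside $B(0,1)$ of those of type $i$ are disjoint, and each has measure $\gtrsim(\lambda_i-1)\epsilon^{n-1}$. Hence $|H(E)|/\omega_n\ge1-C\epsilon+c\kappa^{2n-2}(\lambda_i-1)$.
\end{proof}

We next study sets that are almost as efficient as these ellipsoids. Call an admissible needle $R$ \emph{spread} if $\mu(B(z,\kappa r))\le(1-\kappa)\omega_nr^n$ for every $z\in R$, where $r=r(R)$. This is a form of the two-ends condition used by Wolff \cite{wolff} for the Kakeya problem.

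\begin{lem}\label{l.spread}
The union of the spread needles has measure $\lesssim\kappa\|\mu\|$.
\end{lem}

\begin{proof}
Let $L=\epsilon^{-1/2}$. The Calder\'on--Zygmund decomposition gives disjoint dyadic cubes $Q$, covering almost all of $E$, with $L<\mu(Q)/|Q|\le2^nL$. For a small constant $c$ we discard the needles contained in $\{M\mu>cL\}$, a set of measure $\lesssim\epsilon^{1/2}\|\mu\|$.

Let $R$ be a remaining spread needle, with $2^k\le r<2^{k+1}$. Every ball containing $R$ has $\mu$-density at most $cL$, so every $Q$ meeting $R$ has side at most $2^k$. Those of side at most $\epsilon2^k$ have total mass $\lesssim L\epsilon^{n-1}r^n=o(r^n)$. Let $Y_k$ be the set of points $z$ which lie in a cube $Q$ of side in $(\epsilon2^k,2^k]$ and satisfy $\mu(B(z,2^{k+2}))\le cL|B(z,2^{k+2})|$. Then $\mu(R\cap Y_k)\gtrsim2^{kn}$.

Since $R$ is spread, the set
\[
S_k\coloneqq\{(z,w):z\in Y_k,\ \kappa2^k\le|z-w|<2^{k+2}\}
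\]
meets $R\times R$ in $(\mu\times\mu)$-measure $\gtrsim\kappa2^{2kn}$. For each pair in this intersection, $R$ lies in the tube $T_k(z,w)$ centered at $z$, parallel to $w-z$, of length $C2^k$ and radius $C\epsilon2^k/\kappa$. By Chebyshev's inequality, the union of all such $R$ has measure at most
\[
\frac C{\kappa2^{2kn}}\iint_{S_k}|T_k(z,w)|\,d\mu(w)\,d\mu(z)\lesssim\kappa^{-n}\epsilon^{n-1}L\,\mu(Y_k)\le\kappa^{3n/2}\mu(Y_k).
\]
Each point belongs to $O(\log(1/\kappa))$ of the sets $Y_k$, and we sum over $k$.
\end{proof}

It is useful to enlarge the halo. Put $\Lambda=5^n(1+2\cdot3^n)$, call a ball $B$ \emph{dense} if $\mu(B)>\Lambda|B|$, and let
\[
G(E)\coloneqq H(E)\cup\{M\mu_E>\Lambda\}.
\]
This is the union of the admissible needles and the dense balls. The next lemma finds an isolated cluster in every efficient set. In it $W=B(0,A\epsilon)$, where $A$ is a sufficiently large constant.

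\begin{lem}\label{l.cluster}
Suppose that $|G(E)|\ge(1-\kappa)\|\mu_E\|>0$. After replacing $E$ by a homothetic copy, the following hold.
\begin{enumerate}
\item[(a)] $\mu(W)=\omega_n+o(1)$ and $\mu(B(0,3/4)\setminus W)=o(1)$.
\item[(b)] An admissible needle or dense ball that meets $B(0,1/3)$ either lies in $B(0,3/4)$ or is a needle $R$ with $\mu(R\setminus W)=o(1)$.
\item[(c)] For each unit vector $\theta$ there is a round cylinder $Z_\theta$ parallel to $\theta$, of radius $(1+o(1))\epsilon$, with $\mu(W\setminus Z_\theta)=o(1)$.
\item[(d)] The needles of type $0$ that are admissible for $E\cap W$ cover $B(0,1-o(1))$.
\end{enumerate}
\end{lem}

\begin{proof}
\emph{Step 1: nearly disjoint balls.} By \eqref{e.diam}, an admissible needle that is not spread lies in $(1+2\kappa)B$ for a ball $B$ with $\mu(\kappa B)>(1-\kappa)|B|$. By Lemma~\ref{l.spread}, finitely many of these dilates cover $H(E)$ up to measure $C\kappa\|\mu\|$. Apply the Vitali selection to the balls $\kappa B$, in decreasing order of radius. We obtain balls $B_j=B(z_j,r_j)$ such that the $\kappa B_j$ are disjoint and the $(1+4\kappa)B_j$ cover $H(E)$ up to the same error.

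Write $\mu=\mu_0+\sum_{j\ge1}\mu_j$ with positive measures, where $\mu_j$ is carried by $\kappa B_j$ and has mass $(1-\kappa)|B_j|$. Put
\[
U=\bigcup_jB_j,\qquad\nu=\mu_0+\Big(\sum_j\chi_{B_j}-\chi_U\Big)dx.
\]
Then
\begin{equation}\label{e.U}
|U|\le(1+2\kappa)\|\mu\|-\|\nu\|,\qquad|H(E)\setminus U|\lesssim\kappa\|\mu\|.
\end{equation}
We shall also use the following consequence of the definitions. If a set $S'$ contains $S$ and every $B_j$ for which $\kappa B_j$ meets $S$, then
\begin{equation}\label{e.mass}
\mu(S)\le|S'|+\nu(S').
\end{equation}

If a ball $B\not\subset U$ meets $\kappa B_j$, then $B_j\subset5B$. Thus \eqref{e.mass} gives $M\mu\le5^n(1+M\nu)$ off $U$, and so $|\{M\mu>\Lambda\}\setminus U|\le\|\nu\|/2$. Together with \eqref{e.U} and the hypothesis, this yields
\[
\|\nu\|+|U\setminus G(E)|\lesssim\kappa\|\mu\|,\qquad|U|\ge\|\mu\|/2.
\]

Let $\sigma=\kappa^{1/(4n)}$. The function $h=\sum_j\chi_{(1+2\sigma)B_j}-\chi_U$ has integral $\lesssim\sigma\|\mu\|$. By the weak type inequality there is a point of $U$ at which $M\nu+M\chi_{U\setminus G(E)}\lesssim\kappa$ and $Mh\lesssim\sigma$. It lies in some $B_k$, and we normalize so that $B_k=B(0,1)$. For $s\ge1$ and $j\ne k$ we then have
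\begin{equation}\label{e.good}
\nu(B(0,s))\lesssim\kappa s^n,\qquad|B_k\setminus G(E)|\lesssim\kappa,\qquad|B_k\cap(1+2\sigma)B_j|\lesssim\sigma.
\end{equation}
Put $B^*=B(0,1+2\sigma)$. If $j\ne k$ and $\kappa B_j$ meets $B^*$, the last bound forces $r_j=o(1)$. Applying \eqref{e.mass} with $S'=B(0,1+o(1))$ gives
\begin{equation}\label{e.conc}
\mu(B^*)=\omega_n+o(1),\qquad\mu(B^*\setminus\kappa B_k)=o(1).
\end{equation}

\emph{Step 2: the sets that enter $B_k$.} Fix $0<\tau\le1/5$. We claim that, for $\kappa$ small in terms of $\tau$:
\begin{enumerate}
\item[(I)] an admissible needle $R$ with $r=r(R)\ge\tau$ that meets $B(0,1-\tau)$ also meets $\kappa B_k$, and lies in $B^*$;
\item[(II)] a dense ball $B$ of radius $s\ge\tau$ that meets $B(0,1-\tau)$ lies in $B(0,1/2)$.
\end{enumerate}

For (I), consider the $j$ for which $\kappa B_j$ meets $R$, and suppose that $r_j<(1-\sigma)r$ for all of them. These balls and $R$ lie in $B(0,1+5r)$, which has $\nu$-measure $\lesssim_\tau\kappa r^n$. The balls with $r_j\le\sigma^2r$ lie within $C\sigma^2r$ of the axis of $R$, so the sum of their measures is $\lesssim_\tau\sigma^2r^n$. Any two of the others satisfy $|B_i\cap B_j|\lesssim_\tau\kappa r^n$, and therefore
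\[
|z_i-z_j|\ge r_i+r_j-C_\tau\sigma^4r\ge(1-C_\tau\sigma^2)(r_i+r_j).
\]
Their centers are within $\kappa r$ of $R$. Ordering them along the axis and summing over consecutive pairs gives $\sum r_j\le(1+C_\tau\sigma^2)r$. This bound is trivial if there is at most one such ball. Since $r_j^n\le(1-\sigma)r^{n-1}r_j$, we obtain
\[
\mu(R)\le\big((1-\sigma)(1+C_\tau\sigma^2)+C_\tau\sigma^2\big)\omega_nr^n<\omega_nr^n,
\]
a contradiction. So some $\kappa B_j$ meets $R$ and has $r_j\ge(1-\sigma)r$. Then $R\subset(1+2\sigma)B_j$, and this ball meets $B_k$ in measure $\gtrsim\tau^n$. By \eqref{e.good}, $j=k$.

For (II), suppose that $r_j\le5s$ whenever $\kappa B_j$ meets $B$. Then \eqref{e.mass} and \eqref{e.good} give $\mu(B)\le|7B|+\nu(7B)<\Lambda|B|$, which is false. So some $\kappa B_j$ meets $B$ and has $r_j>5s$. Then $B\subset B_j$, and $j=k$ as before. Thus $s<1/5$ and $B\subset B(0,1/2)$.

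\emph{Step 3: the cluster.} By (II), a point of $G(E)\cap B(0,1-3\tau)\setminus B(0,1/2)$ lies in a needle as in (I), in an admissible needle with $r<\tau$, or in a dense ball of radius less than $\tau$. Sets of the last two kinds lie in $B_k\setminus\kappa B_k$. By \eqref{e.conc} and the weak type inequality they cover a set of measure $o(1)$.

Now use $|B_k\setminus G(E)|\lesssim\kappa$ and let $\tau\to0$ slowly. For each unit vector $\theta$ we find an admissible needle $R_\theta\subset B^*$ that meets both $\kappa B_k$ and $B(\theta,o(1))$. By \eqref{e.conc} it is full, and so $\mu(B^*\setminus R_\theta)=o(1)$. Its axis makes an angle $o(1)$ with $\theta$.

The set $S=R_{e_1}\cap R_{e_2}$ has diameter less than $A\epsilon$, and $\mu(B^*\setminus S)=o(1)$. Move the origin to the centroid of $\mu|_S$. This is a translation by at most $2\kappa$, and afterwards $S\subset W$. Then (a) is clear, (b) follows from (I) and (II) with $\tau=1/5$, and (c) follows by enclosing $R_\theta\cap W$ in a cylinder.

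It remains to prove (d). The centroid of $\mu|_{S\cap Z_\theta}$ lies in $Z_\theta$ and is within $o(\epsilon)$ of $0$, so we may assume that $0\in Z_\theta$. Fix a small $\tau>0$. Take a needle of type $0$ and scale $1+\tau$, coaxial with $Z_\theta$ and pointing along $\theta$, with its wide end uncut and lying in the plane $x\cdot\theta=-2A\epsilon$. Cut its narrow end so that $r=1-\tau$. It has length at least $1-C\tau$ and contains the $\tau\epsilon/2$-neighborhood of $Z_\theta\cap W$. After a rotation about $0$ by an angle $O(\epsilon)$ it contains $(1-2C\tau)\theta$, and it still contains $Z_\theta\cap W$. It is therefore admissible for $E\cap W$, and by convexity it contains the segment from $0$ to that point. Let $\tau\to0$ slowly.
\end{proof}

So far all the estimates have been approximate. The central point is that the cluster can be split off with no error at all.

\begin{lem}\label{l.split}
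Let $E$ satisfy \textup{(a)--(d)}, and let $E=E_1\cup E_2$ be a partition with $E\cap B(0,1/4)\subset E_1\subset B(0,1/3)$. Then
\[
|G(E)|\le|H(E_1)|+|G(E_2)|.
\]
\end{lem}

\begin{proof}
Let $\mathcal R$ consist of the needles that are admissible for $E$, meet $E_1$, and are not contained in $H(E_1)$. Let $X$ be their union. By (b) and (d) we have $G(E)\subset H(E_1)\cup X\cup G(E_2)$. It therefore suffices to prove
\begin{equation}\label{e.overlap}
|X\setminus H(E_1)|\le|X\cap\Omega|,\qquad\text{where }\Omega\coloneqq G(E_2)\setminus B(0,1/8).
\end{equation}
In doing so we may replace $\mathcal R$ by an arbitrary finite subfamily.

Let $R\in\mathcal R$ and put $m(R)=\mu(R\cap E_2)$. By (b) and (d), $\diam R\gtrsim1$ and $m(R)\le\mu(R\setminus W)=o(1)$. So $R$ meets $W$, and by (a) and (d) it is full. It follows that $\mu(R\cap W)\gtrsim1$, whence $|R\cap W|\gtrsim|W|$. One end face of $R$ is at distance $1+o(1)$ from $0$. Move this face inward until $\omega_nr^n$ has decreased by $m(R)$. The displacement is $\lesssim m(R)$, so the result $R^-$ is a needle of the same type with $R^-\cap E_1=R\cap E_1$. Hence $R^-$ is admissible for $E_1$, and $R^-\subset H(E_1)$.

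We claim that
\begin{equation}\label{e.bonus}
m(R)\le o(1)\,\epsilon^{1-n}|R\cap\Omega|.
\end{equation}
For almost every $z\in R\cap E_2$ there is a largest $d>0$ with
\[
\mu(R\cap E_2\cap B(z,d))=2\Lambda|B(z,d)|.
\]
Here $d=o(1)$, and so $B(z,d)\subset\Omega$. Select disjoint balls $B_l$ of this kind, of radii $d_l$, whose fivefold dilates cover almost all of $R\cap E_2$. By the maximality of the radii, $m(R)\lesssim\sum d_l^n$. Since $R$ is full and contains the center of $B_l$, we have $|R\cap B_l|\gtrsim d_l\min(d_l,\epsilon)^{n-1}$. Thus $d_l^n\lesssim\max(d_l,\epsilon)^{n-1}\epsilon^{1-n}|R\cap B_l|$, and summing gives \eqref{e.bonus}.

For $p\in W$ let $X_p$ be the union of the $R\in\mathcal R$ that contain $p$. This set is star-shaped about $p$. Let $\Theta$ be the set of unit vectors $\theta$ with $p+\theta/2\in X_p$. For $\theta\in\Theta$ let $R(\theta)\in\mathcal R$ be a needle containing $p$ whose intersection with the ray $p+\R_+\theta$ is longest. The ray makes an angle $O(\epsilon)$ with the axis of $R(\theta)$. It meets $X_p\setminus H(E_1)$ only in $R(\theta)\setminus R(\theta)^-$, and hence in length $\lesssim m(R(\theta))$. By (d), the other rays do not meet $X_p\setminus H(E_1)$. Polar coordinates and \eqref{e.bonus} give
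\[
|X_p\setminus H(E_1)|\le o(1)\,\epsilon^{1-n}\int_\Theta|R(\theta)\cap\Omega|\,d\theta\le o(1)\,|X\cap\Omega|.
\]
The last step holds because $x\in R(\theta)\cap\Omega$ forces $\theta$ to be within $O(\epsilon)$ of $\pm(x-p)/|x-p|$.

Finally, since $|R\cap W|\gtrsim|W|$, each point of $X$ belongs to $X_p$ for a fixed proportion of the points $p\in W$. Averaging over $p$ proves \eqref{e.overlap}.
\end{proof}

Call $E$ a \emph{cell} if $E\subset B(0,1/2)$, $\|\mu_E\|=\omega_n$, and the following hold, with the error terms supplied by the next proof. The ball $2W$ carries all but $o(1)$ of $\mu_E$, and so does some round cylinder of radius $(1+o(1))\epsilon$ parallel to $e_2$. The admissible needles of type $0$ cover $B(0,1-o(1))$.

\begin{lem}\label{l.cell}
The number $\Gamma(v)$ is the supremum of $|H(E)|/\omega_n$ over cells $E$.
\end{lem}

\begin{proof}
By Lemma~\ref{l.lower}, $\Gamma(v)>1-\kappa$. Let $1-\kappa<\Gamma'<\Gamma(v)$. The inequality $|H(E)|>\Gamma'\|\mu_E\|$ is witnessed by finitely many needles, so it persists under small changes of $E$ in measure. Hence it holds for a finite union of dyadic cubes of equal size. Among unions of some of these cubes choose a minimal one, $E$, with $|G(E)|>\Gamma'\|\mu_E\|$, and normalize it as in Lemma~\ref{l.cluster}. By (a) the cubes then have side $O(\epsilon)$.

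Let $E_1$ be the union of the cubes of $E$ that meet $B(0,1/4)$, and let $E_2=E\setminus E_1$. Minimality gives $|G(E_2)|\le\Gamma'\|\mu_{E_2}\|$, so Lemma~\ref{l.split} gives $|H(E_1)|>\Gamma'\|\mu_{E_1}\|$. By (a), (c), and (d), a dilate of $E_1$ by a factor $1+o(1)$ is a cell.
\end{proof}

If $E$ is a cell, an admissible needle has $r<1$. If it is not contained in $B(0,3/4)$, it has diameter at least $1/4$ and so carries mass $\gtrsim1$. By \eqref{e.diam}, such a needle $R$ of type $i$ satisfies
\begin{equation}\label{e.reach}
R\cap2W\ne\emptyset,\qquad R\subset B(0,\lambda_i+C\epsilon).
\end{equation}

\begin{lem}\label{l.max}
We have $\Gamma^t=\max(\Gamma_1^t,\Gamma_2)$ on $[0.54,0.72]$. Moreover
\[
\Gamma_1^t(0.54)>\Gamma_2(0.54)\qquad\text{and}\qquad\Gamma_1^t(0.72)<\Gamma_2(0.72).
\]
\end{lem}

\begin{proof}
Consider arbitrary translates of the cylinders $\{(x_2/q)^2+|y|^2<1\}$ and $\{(x_1/q')^2+|y|^2<1\}$. By slicing in $y$ and the Cauchy--Schwarz inequality, they intersect in measure at most
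\begin{equation}\label{e.cyl}
4qq'\int_{\R^{n-2}}(1-|y|^2)_+\,dy=\frac4\pi qq'\omega_n,
\end{equation}
where the integral is $1$ if $n=2$.

Let $E$ be a cell, so that $|E|=v\omega_n\epsilon^n$. Say that an admissible needle \emph{protrudes} if it is not covered by the admissible needles of type $0$. By \eqref{e.reach} it is then full, and so it carries all but $o(1)$ of $\mu_E$. If it has type $1$, its part in $2W$ lies in a translate of the first cylinder, with $q=q_1$, dilated by $(1+o(1))\epsilon$. The same holds for type $2$ with the second cylinder and $q'=q_2$.

If needles of both types protrude, \eqref{e.cyl} gives $v\le\frac4\pi q_1q_2+o(1)<0.53$, which is false. The halo of $E$ for $\cB^t$ is therefore its halo for $\cB_1^t$ or for $\cB_2$. The identity now follows from Lemma~\ref{l.cell}.

If a needle of type $1$ protrudes, we may instead use the round cylinder in the definition of a cell, and we get $v\le\frac4\pi q_1+o(1)<0.71$. Hence \eqref{e.reach} and Lemma~\ref{l.cell} give $\Gamma_1^t(0.72)\le1+C\epsilon$. They also give $\Gamma_2(v)\le1+C\kappa^{2n}$. Comparison with Lemma~\ref{l.lower} proves the two inequalities.
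\end{proof}

Thus the graphs of $\Gamma_1^t$ and $\Gamma_2$ cross. The parameter $t$ serves to exclude the possibility that the crossing is always tangential.

\begin{lem}\label{l.tilt}
If $1\le t<t'\le2$ and $\Gamma_1^t(v)\ge\Gamma_2(v)$, then
\[
\Gamma_1^{t'}(v)\ge\Gamma_1^t(v)+c\epsilon^n(t'-t).
\]
\end{lem}

\begin{proof}
Let $E$ be a cell that is nearly extremal for $\cB_1^t$, and let $H^t\subset H^{t'}$ be its halos for $\cB_1^t$ and $\cB_1^{t'}$. Since $\Gamma_1^t(v)\ge1+c\kappa^{4n-2}$, some admissible $R_0\in\cB_1^t$ contains a point at distance greater than $1+2\epsilon/\kappa$ from $0$. By \eqref{e.reach} it has type $1$ and meets $2W$. Rotate the coordinates into those of its model, and reverse $x_1$ if necessary, so that this point has $x_1>L\coloneqq1+\epsilon/\kappa$.

Let $\mathcal S$ consist of the admissible needles of type $1$ in $\cB_1^t$ that are parallel to $R_0$ and meet $\{x_1>L\}$. Their parts in this half-space lie in a set $P=\{x_1>L,\ |x'|<C\epsilon\}$. By \eqref{e.reach} and the separation of the directions, no other admissible needle of $\cB_1^t$ meets $P$.

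The front face of $R\in\mathcal S$ has the form $x_1=b_R+\xi(x_2-c_R)$ with $|\xi|\le t$, where $c_R$ is the second coordinate of its axis. Replacing $\xi$ by $\pm t'$ changes neither $|R|$ nor $R\cap E$. Let $R'$ be the projection of $R$ to the $x'$ variables, and for $s\ge0$ put
\[
u_s(x')\coloneqq\sup\big(\{L\}\cup\{b_R+s|x_2-c_R|:R\in\mathcal S,\ x'\in R'\}\big).
\]
Then $H^t\cap P\subset\{L<x_1<u_t(x')\}$ and $H^{t'}\cap P\supset\{L<x_1<u_{t'}(x')\}$. Since $u_s$ is convex in $s$,
\[
|H^{t'}|-|H^t|\ge\int(u_{t'}-u_t)\,dx'\ge\frac{t'-t}t\int(u_t-u_0)\,dx'.
\]

Let $b^*=\sup_{\mathcal S}b_R$. Then $b^*\ge b_{R_0}>L$, so $u_0\le b^*$. Choose $R\in\mathcal S$ with $b_R>b^*-\epsilon/10$. On the part of $R'$ where $|x_2-c_R|>\epsilon/5$ we have $u_t-u_0\ge\epsilon/10$. As $R$ is full, this part has measure $\gtrsim\epsilon^{n-1}$. Since $u_t\ge u_0$ everywhere, the last integral is $\gtrsim\epsilon^n$. Lemma~\ref{l.cell} completes the proof.
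\end{proof}

\begin{thm}\label{t.convex}
For every $n\ge2$ there is a homothecy invariant density basis $\cB$ of convex sets in $\R^n$, of bounded eccentricity, which satisfies \eqref{e.sol} with $p=1/n$ and for which $C_\cB$ fails to be differentiable at some point of $(0,1)$.
\end{thm}

\begin{proof}
Fix a sufficiently small $\kappa$ and put $\Delta(t,v)=\Gamma_1^t(v)-\Gamma_2(v)$. This is continuous in $v$ by Theorem~\ref{t.lip}. By Lemma~\ref{l.max} it has a largest zero $v_t\in(0.54,0.72)$, and it is negative on $(v_t,0.72]$. Lemma~\ref{l.tilt} gives
\[
\Delta(t',v_t)\ge c\epsilon^n(t'-t),\qquad t<t'.
\]
Hence $t\mapsto v_t$ is strictly increasing, and so it has a finite derivative at some $t_0\in(1,2)$. As $t\uparrow t_0$ we have $v_t\uparrow v_{t_0}$, while $\Delta(t_0,v_t)/(v_{t_0}-v_t)$ stays above a positive constant. The function
\[
\Gamma^{t_0}-\Gamma_2=\max(\Delta(t_0,\cdot),0)
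\]
vanishes on $[v_{t_0},0.72]$, and so it is not differentiable at $v_{t_0}$. Consequently the sharp Tauberian constant of at least one of $\cB^{t_0}$ and $\cB_2$ is not differentiable at the corresponding level.

It remains to check \eqref{e.sol} for these bases. Convex sets of bounded eccentricity satisfy a uniform interior cone condition. Hence there are finitely many parallelepipeds $P_1,\dots,P_m$ such that, whenever $x\in R\in\cB$, some homothetic copy $P$ of one of them satisfies $x\in P\subset R$ and $|P|\gtrsim_\kappa|R|$. If $|R\setminus E|<\delta|R|$, then $|P\setminus E|<C_\kappa\delta|P|$. The homothetic copies of each $P_l$ form an affine image of the basis of cubes, and their halo sets contain almost all of $E$. For small $\delta$, Theorem~\ref{t.known} therefore gives
\[
C_\cB(1-\delta)-1\le m\big(C_{\mathrm{HL},c}(1-C_\kappa\delta)-1\big)\lesssim_\kappa\delta^{1/n}.\qedhere
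\]
\end{proof}

\begin{remark}
The restriction $n\ge2$ in Theorem~\ref{t.convex} is necessary, since the only homothecy invariant convex basis in $\R$ consists of all bounded open intervals and has $C_\cB(\alpha)=2/\alpha-1$. We do not know whether $C_{\mathrm{HL},b}$, $C_{\mathrm{HL},c}$, and $C_{\mathrm S}$ are everywhere differentiable for $n\ge2$. By Theorem~\ref{t.convex}, a proof would have to use more than convexity, homothecy invariance, and a Solyanik estimate.
\end{remark}

\end{document}
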